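\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\g{\mathfrak{g}}
\def\e{\varepsilon}
\def\La{\Lambda}
\def\go{\rightsquigarrow}
\newcommand{\sect}[1]{\vskip0.5cm{\bf #1}\nopagebreak\vskip0.3cm\nopagebreak}
\newcommand{\stat}[2]{\vskip0.3cm{\bf #1} {\it #2}\vskip0.3cm}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{Large}
\centerline{Dirichlet spectrum and the ratios of best approximations}
\end{Large}
\vskip0.7cm

\sect{1. The Dirichlet spectrum.}

Fix $n\ge2$ and a norm $\g$ in $\R^n$ with closed unit ball $B$. For $\theta\in\R^n\setminus\mathbb{Q}^n$ put
$$
\psi_\theta(t)=\min_{1\le q\le t}\ \min_{p\in\Z^n}\g(q\theta-p),
\qquad
d(\theta)=\limsup_{t\to\infty}\,t\,\psi_\theta(t)^n .
$$
The set of values of $d$ is the Dirichlet spectrum. A lattice is {\it admissible} for a body if it has no non-zero point in the interior of the body. An admissible lattice of least determinant is {\it critical}. Let $1/\Delta$ be the determinant of a critical lattice of the cylinder $[-1,1]\times B$. Then $d(\theta)\le\Delta$.

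Akhunzhanov and Shatskov \cite{AS} proved that in the Euclidean plane, where $\Delta=2/\sqrt3$, the spectrum is the whole segment $[0,\Delta]$. Schleischitz \cite{Sch} proved the same for the sup-norm in $\R^n$, where $\Delta=1$. After further results in \cite{Ag,HSW}, Agin and Weiss \cite{AW} settled the case of arbitrary norms, and of matrices as well. The value $\Delta$ is not taken by badly approximable vectors in the case of the sup-norm (Davenport and Schmidt \cite{DS}) or of any norm in the plane (Kleinbock and Rao \cite{KR}).

Here we ask how fast the best approximations to $\theta$ are forced to grow when $d(\theta)$ is prescribed.

\sect{2. Best approximations and badly approximable vectors.}

Let $q_1<q_2<\dots$ be the denominators of the best approximations to $\theta$, that is, the points where $\psi_\theta$ jumps. Put
$$
r_\nu=\psi_\theta(q_\nu),\qquad \rho_\nu=\frac{q_{\nu+1}}{q_\nu},\qquad m(\theta)=\limsup_{\nu\to\infty}\rho_\nu ,
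$$
so that $d(\theta)=\limsup q_{\nu+1}r_\nu^n$. A vector with $d(\theta)>0$ is badly approximable exactly when $m(\theta)<\infty$; see \cite{AM1} or Lemma 1 below. The effect of bounded ratios on Diophantine exponents is studied in \cite{MMS,L}. The results closest to ours are the following two statements about the Euclidean plane from the paper \cite{AM} by Akhunzhanov and Moshchevitin. The second one goes back to Jarn\'{\i}k \cite{J}.

\stat{Proposition 1.}{If $0<\e<1/250$ and $\e<\lambda\le2/\sqrt3$, then some $\theta\in\R^2$ satisfies $\lambda-\e\le d(\theta)\le\lambda$ and $m(\theta)<10^6\e^{-2}$.}

\stat{Proposition 2.}{If $\theta\in\R^2$ and $0<d(\theta)\le\e$, then $m(\theta)\ge\frac1{36}\e^{-2}$.}

Proposition 1 prescribes $d(\theta)$ only approximately, and its bound deteriorates as the accuracy improves. We study the exact extremal function
$$
\mu(\lambda)=\inf\{m(\theta):\ d(\theta)=\lambda\},\qquad 0<\lambda\le\Delta .
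$$

\sect{3. Main results.}

Put $D=\max\{\det(y_1,\dots,y_n):\ y_1,\dots,y_n\in B\}$.

\stat{Theorem 1.}{For every $n\ge2$ and every norm the following statements hold.

\noindent 1) $\mu(\lambda)\sim(D\lambda)^{-2/(n-1)}$ as $\lambda\to0$.

\noindent 2) The function $\mu$ is bounded on every compact subset of $(0,\Delta)$.

\noindent 3) $\mu(\lambda)\gg(\Delta-\lambda)^{-1/(n+1)}$, and $\mu(\Delta)=\infty$.}

For the Euclidean norm $D=1$. For the sup-norm, $D$ is Hadamard's maximal determinant of an $n\times n$ matrix with entries $\pm1$. At the other end of the spectrum even the exponent depends on the norm.

\stat{Theorem 2.}{Let $\lambda\to\Delta$.

\noindent 1) If $n\ge2$ and $B$ is a parallelepiped, then $\mu(\lambda)\sim n^{1/(n+1)}(1-\lambda/\Delta)^{-1/(n+1)}$.

\noindent 2) If $n=2$ and $B$ is not a parallelogram, then $\mu(\lambda)\sim(1-\lambda/\Delta)^{-1/2}$.}

So for all norms in the plane, and for the sup-norm in all dimensions, we obtain the order of $\mu$ on the whole spectrum and its asymptotics at both ends. In the setting of \cite{AM} this reads as follows.

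\stat{Corollary.}{In the Euclidean plane
$$
\mu(\lambda)\asymp\lambda^{-2}\left(\frac2{\sqrt3}-\lambda\right)^{-1/2}\quad\text{for all }\ 0<\lambda<\frac2{\sqrt3}.
$$
Moreover, $\mu(\lambda)\sim\lambda^{-2}$ as $\lambda\to0$, and $\mu(\lambda)\sim(1-\frac{\sqrt3}2\lambda)^{-1/2}$ as $\lambda\to\frac2{\sqrt3}$.}

In particular, as $\e\to0$, both constants $10^6$ and $\frac1{36}$ in Propositions 1 and 2 can be replaced by $1+o(1)$. We do not make the bounds in Theorem 1, 2) explicit. For $n\ge3$ and a general norm we do not determine the order of $\mu$ near $\Delta$.

Sections 4--6 contain the lower bounds. In Section 7 we describe the construction and state a general Theorem 3. The upper bounds are deduced from it in Sections 8--10, and Theorem 3 is proved in Sections 11 and 12.

\sect{4. Lower bounds for an arbitrary norm.}

For a point $(x,\xi)\in\R\times\R^n$ we call $x$ its {\it height} and $\g(\xi)$ its {\it remainder}. A non-zero point is {\it horizontal} if $x=0$ and {\it vertical} if $\xi=0$. A point $(q,\xi)$, $q>0$, of a lattice is a {\it best approximation} if all non-zero lattice points with $|x|\le q$ have remainder $\ge\g(\xi)$, with strict inequality when $|x|<q$. Then $q$ is called a {\it denominator} of the lattice. For $\La_\theta=\{(q,q\theta-p):q\in\Z,\,p\in\Z^n\}$ we get, up to finitely many terms, points $w_\nu$ with heights $q_\nu$ and remainders $r_\nu$. We write $|\cdot|$ for the sup-norm of vectors and linear forms. Implied constants may depend on $n$ and $\g$.

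The first lemma is a version, with an explicit constant, of an inequality of Nguyen, Po\"els and Roy \cite{NPR}.

\stat{Lemma 1.}{Let $d(\theta)>0$. For every $\nu$ there are $\nu=i_0<i_1<\dots<i_{n-1}$ such that
$$
1\le Dq_\nu\prod_{t=0}^{n-1}(1+\rho_{i_t})\,r_{i_t}.
$$}

Proof. The numbers $1,\theta_1,\dots,\theta_n$ are independent over $\mathbb{Q}$, since otherwise Dirichlet's theorem in a smaller dimension gives $d(\theta)=0$. Hence $w_\nu,w_{\nu+1},\dots$ span $\R^{n+1}$. Let $i_0+1<\dots<i_{n-1}+1$ be the indices $i>\nu$ at which the span of $w_\nu,\dots,w_i$ grows; clearly $i_0=\nu$. The vector $\eta_t=w_{i_t+1}-\rho_{i_t}w_{i_t}$ is horizontal, and its remainder is at most $(1+\rho_{i_t})r_{i_t}$. It remains to note that
$$
1\le|\det(w_\nu,w_{i_0+1},\dots,w_{i_{n-1}+1})|=|\det(w_\nu,\eta_0,\dots,\eta_{n-1})|.\quad\Box
$$

Let $d(\theta)=\lambda>0$ and $m=m(\theta)<\infty$. As $\nu\to\infty$ we have $r_{i_t}^n\le(\lambda+o(1))/(q_\nu\rho_{i_0}\cdots\rho_{i_t})$, so
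$$
1\le D(\lambda+o(1))\prod_{t=0}^{n-1}(1+\rho_{i_t}^{-1})\,\rho_{i_t}^{t/n}.
$$
Thus $m$ is large when $\lambda$ is small. Each factor is convex in $\log\rho_{i_t}$, so for $m\ge2^n$ and $t\ge1$ it is at most $(1+m^{-1})m^{t/n}+o(1)$. Choosing $\nu$ with $\rho_\nu\to m$ we get
$$
1\le D\lambda\,(1+m^{-1})^n\,m^{(n-1)/2}.
$$
This proves the lower bound in Theorem 1, 1).

Now let $M>m(\theta)$. Take a very large $\nu$ with $q_\nu r_{\nu-1}^n$ close to $\lambda$, and let $\La$ be the image of $\La_\theta$ under $(x,\xi)\mapsto(x/q_\nu,\xi/r_{\nu-1})$. We call $\La$ a {\it normalized lattice}. It is admissible for the cylinder, and $\det\La=(1+\delta)/\Delta$, where $\delta$ is as close to $\Delta/\lambda-1$ as we wish. We keep the notation $w_i,q_i,r_i,\rho_i$ for $\La$ and renumber so that $w_0=(1,b)$. Since the chosen index was large, every best approximation $w_\nu$ of $\La$ with $r_\nu\le2$ satisfies
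\begin{equation}\label{det}
\rho_\nu\le M,\qquad 1\ll q_\nu\prod_{t=0}^{n-1}\rho_{i_t}r_{i_t}.
\end{equation}
For the same reason, for every non-zero $(x,\xi)\in\La$ with $\g(\xi)\le2$ there is a $\nu$ with $q_\nu\le|x|$ and $r_\nu\le\g(\xi)$. Hence for such points
\begin{equation}\label{bad}
|x|\,\g(\xi)^n\gg M^{-n}.
\end{equation}
Let $\gamma$ be the least value of $|x|$ among them. Then $M^{-n}\ll\gamma<1$ and $\g(b)\gg M^{-1}$.

\stat{Lemma 2.}{We have $\delta\ge\gamma\,\g(b)/4$. In particular, $\delta\gg M^{-n-1}$.}

Proof. We use a shear of the kind introduced by Chalk and Rogers \cite{CR}. Take a linear form $a$ with $|a(\xi)|\le\gamma\g(\xi)/4$ for all $\xi$ and $a(b)=\gamma\g(b)/4$. Consider the map $(x,\xi)\mapsto(x+a(\xi-xb),\xi)$. It fixes $w_0$ and preserves remainders. Any other lattice point with $x>0$ and $\g(\xi)<1$ has $x\ge1+\gamma$, as we see by subtracting $w_0$. Its new height is
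$$
1+(1-a(b))(x-1)+a(\xi-b)\ge1+3\gamma/4-\gamma/2>1.
$$
So the image of $\La$ is admissible, and $(1-a(b))(1+\delta)\ge1$. $\Box$
\vskip0.3cm

This proves Theorem 1, 3). For the lower bounds in Theorem 2 we consider a sequence of normalized lattices with $\delta\to0$, so that $M\to\infty$. We must show that $\liminf\delta M^{n+1}\ge n$ in case 1) and $\liminf\delta M^2\ge1$ in case 2). We pass to subsequences freely. By Mahler's compactness theorem we may assume that $\La$ tends to a critical lattice of the cylinder.

\sect{5. The lower bound for parallelepipeds.}

After a linear change of $\xi$ we have $\g=|\cdot|$ and $\Delta=1$. We may assume that $\delta\ll M^{-n-1}$. Then $\gamma\asymp M^{-n}$ and $|b|\asymp M^{-1}$ by Lemma 2.

{\it Step 1. A flag of sublattices.} Apply (\ref{det}) to the best approximation of height $\gamma$. All the factors must have the largest possible order, so $\rho_{i_t}\asymp M$ and $r_{i_t}\asymp1$. Since $r_{i_{n-1}}>|b|$, we have $q_{i_{n-1}+1}\le1$, and therefore $q_{i_t}\asymp M^{t-n}$.

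We may assume that the points $w_{i_t}$ have constant coordinates in a convergent basis of $\La$. The orders of their heights then show that they are independent. Let $\La_j$, $0\le j\le n$, be the set of points of $\La$ in the span of the first $j$ of them. Choose convergent points $(\alpha_j,v_j)\to(0,v_j^\infty)$, $1\le j\le n$, with $\alpha_j>0$, the first $j$ of which form a basis of $\La_j$. Then $\alpha_j\asymp M^{j-1-n}$. For $1\le j\le n+1$, every bounded point of $\La\setminus\La_{j-1}$ has $|x|\gg M^{j-1-n}$.

{\it Step 2. A return map.} Let $I=[0,1]^n$. The first return of the vertical flow on $\R^{n+1}/\La$ to $\{0\}\times I$ is a measure preserving map $Ry=y-\xi(y)$ with return time $x(y)\ge1$, where $(x(y),\xi(y))\in\La$. We have
$$
\int_I(x(y)-1)\,dy\le\delta,\qquad\int_I\xi(y)\,dy=0 .
$$
Let $E_j$, $1\le j\le n+1$, be the set of $y$ with $(x(y),\xi(y))-w_0\notin\La_{j-1}$. By Step 1 its measure is $O(M^{-j})$. Write $\xi(y)-b=\sum\phi_j(y)v_j$. The function $\phi_j$ is bounded and vanishes outside $E_j$. So
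$$
b=-\sum\beta_jv_j,\qquad\beta_j=\int_I\phi_j=O(M^{-j}).
$$
On $E_j\setminus E_{j+1}$ we have $x(y)-1=\alpha_j|\phi_j(y)|+O(\alpha_j/M)$. Hence
\begin{equation}\label{sum}
\delta\ge\sum_{j=1}^n\alpha_j|\beta_j|-O(M^{-n-2}).
\end{equation}

{\it Step 3. We have $|\beta_j|\asymp M^{-j}$.} For $j=1$ this follows from $|b|\asymp M^{-1}$. Consider the points $w(k,p)=kw_0+\sum p_i(\alpha_i,v_i)$ with $k\ge1$, $p\in\Z^n$. The remainder of $w(k,p)$ is asymptotic to the norm of
\begin{equation}\label{rem}
\sum_i(p_i-k\beta_i)v_i^\infty,
\end{equation}
and if it is bounded then the height is $\sim k$. Applying (\ref{det}) to $w_0$ we get $\rho_{i_t}\asymp M$ and $r_{i_t}\asymp M^{-1}$ for the new indices. So non-zero points of height $o(M^n)$ have remainder $\gg M^{-1}$. Suppose that $\beta_j=o(M^{-j})$ for some $j\ge2$. For any fixed $C$, Dirichlet's theorem for $\beta_1,\dots,\beta_{j-1}$ gives a point $w(k,p)$ with $k\le CM^{j-1}$ and remainder $\ll C^{-1/(j-1)}M^{-1}$. For large $C$ this is a contradiction.

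{\it Step 4. The limit lattice is triangular.} Let $H_j$ and $W_j$ be the integer and the real span of $v_1^\infty,\dots,v_j^\infty$. Fix real $z_1,\dots,z_j$. By Step 3 there is $k\ll M^j$ with $k\beta_i\equiv z_i+o(1)\pmod1$ for $i\le j$. Indeed, take $k=k_j+\dots+k_1$, where $0\le k_i\ll M^i$ is chosen to adjust the $i$-th congruence; it changes those with larger index by $o(1)$.

For $y$ outside a set of measure $O(kM^{-j-1})=o(1)$, none of $y,Ry,\dots,R^{k-1}y$ lies in $E_{j+1}$, and so $y-kb\in I+\Z v_1+\dots+\Z v_j$. In the limit $I+\sum z_iv_i^\infty\subset I+H_j$. Therefore the convex polyhedron $I+W_j$ is tiled by the cubes $I+p$, $p\in H_j$. Its facets are then parallel to coordinate hyperplanes. So $W_j$ is a coordinate subspace, and $H_j$ has covolume $1$ in it. After a permutation of coordinates, $W_j$ is given by the first $j$ coordinates, and the $j$-th coordinate of $v_j^\infty$ is $\pm1$. In particular, $w_0$ and the $(\alpha_j,v_j)$ form a basis of $\La$.

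{\it Step 5. Exact constants.} We have $|v_1|\to1$. By Step 4, a point of $\La_j\setminus\La_{j-1}$ with remainder $\le|v_1|$ has $j$-th coefficient $\pm1$. So every best approximation with remainder $\le|v_1|$ has height $\sim\alpha_j$ for some $j$, or height $\ge1-o(1)$. The first of them has height $\le\alpha_1$. Hence $\alpha_{j+1}\le(1+o(1))M\alpha_j$, where $\alpha_{n+1}=1$, and
$$
\alpha_j\ge(1-o(1))M^{j-1-n}.
$$

Next put $Q=1/|\beta_j|$ and $K=Q^{(j-1)/j}$. By Minkowski's theorem on linear forms there are $1\le k\le K$ and $p$, with $p_i=0$ for $i\ge j$, such that the first $j-1$ coordinates of (\ref{rem}) are at most $K/Q$ in modulus (for $j=1$ take $k=1$). Then $w(k,p)$ has remainder $\le(1+o(1))K/Q$. On the other hand, let $(1+\e)K\le k\le(1-\e)Q$ with a fixed $\e>0$, and let $w(k,p)$ have remainder $o(1)$. Then $p_i=0$ for $i\ge j$, and the $j$-th coordinate of (\ref{rem}) has modulus $\sim k/Q$. Thus no best approximation has $k$ in this range. It follows that $M\ge(1-o(1))Q/K$, that is,
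$$
|\beta_j|\ge(1-o(1))M^{-j}.
$$
Now (\ref{sum}) gives $\delta\ge(n-o(1))M^{-n-1}$, as required.

\sect{6. The lower bound in the plane.}

Let $n=2$, and let $B$ not be a parallelogram. We need the following known facts: see \cite[\S V.8.3]{Ca}, \cite{CR} and, for the last one, \cite[Theorem 3.1]{KR}.

\stat{Proposition 3.}{A critical lattice $H$ of $B$ has determinant $1/\Delta$. It has exactly six points $\pm u_1,\pm u_2,\pm u_3$ on the boundary of $B$, where $u_1+u_2+u_3=0$ and any two of the $u_i$ form a basis. Every critical lattice of the cylinder has one of the forms
$$
\{(k,p+k\beta):k\in\Z,\ p\in H\},\qquad\{(k+a(p),p):k\in\Z,\ p\in H\}
$$
with such an $H$, a vector $\beta$ and a linear form $a$.}

\stat{Lemma 3.}{1) The hexagon with vertices $\pm u_i$ meets the boundary of $B$ only at its vertices.

\noindent 2) The norm $\g$ is differentiable at each $u_i$, and the differentials $N_i$ are pairwise independent.

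\noindent 3) If $u_i'$ is close to $u_i$, $\sum u_i'=0$ and $\g(u_i')\ge1$ for all $i$, then $\Delta|\det(u_1',u_2')|-1\gg\max_i\g(u_i')-1$.}

Proof. 1) Otherwise a side, say $[u_2,u_1+u_2]$, lies on a support line. Then for every $s$ the lattice with basis $u_1,u_2+su_1$ is critical, so it has two points in $B$ on this line. Hence $B$ contains a segment of the line twice as long as $u_1$, and so a parallelogram of area $4\det H$. By Minkowski's theorem $B$ is this parallelogram, a contradiction.

2) Let $N_i\le\g$ be any linear forms with $N_i(u_i)=1$. By 1) we have $-1<N_i(u_j)<0$ for $j\ne i$, and the forms are pairwise independent. If a matrix $A$ satisfies $N_i(Au_i)=0$ for all $i$, then $(1+sA)H$ is admissible for small $s$ of both signs, so ${\rm tr}\,A=0$. By duality there are $c_i$ such that $\xi=\sum c_iN_i(\xi)u_i$ for all $\xi$. Thus $c_1N_1-c_3N_3$, $c_2N_2-c_3N_3$ is the basis dual to $u_1,u_2$. So $N_2,N_3$ determine $c_3$, and then $c_1N_1$. Here $c_1\ne0$, because $N_3(u_2)\ne0$. Hence $N_1$ is unique, and so are $N_2,N_3$.

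3) Say $\g(u_3')=1+s$. Put $e=cs(u_1'+cu_2')$ with a small constant $c>0$. Then $\g(u_3'+e)\ge1$, and $\g(u_2'-e)\ge1$ because $N_2(u_1)<0$. So $u_1',u_2'-e$ generate an admissible lattice. Its determinant is $(1-c^2s)|\det(u_1',u_2')|$. $\Box$
\vskip0.3cm

We may assume that $\delta\ll M^{-2}$; in particular, $\delta=o(M^{-1})$.

{\bf Case 1$^0$.} The limit lattice has the second form, with $a(H)\not\subset\Z$. Then $\La$ contains a point $(x_0,\beta)\to(1,0)$. Here $x_0\ge1$, and $|\beta|\gg M^{-1}$ by (\ref{bad}). Project $\La$ along this vector to the horizontal plane. We get a lattice of determinant $\le(1+\delta)/\Delta$ with points $u_i'\to u_i$. The points of $\La$ over $u_i'$ are $(sx_0,u_i'+s\beta)$, where $s$ runs over a coset of $\Z$ tending to $a(u_i)+\Z$. When $|s|x_0<1$ we have
$$
1\le\g(u_i'+s\beta)=\g(u_i')+sN_i(\beta)+o(|\beta|).
$$
If $a(u_i)\in\Z$, this gives $\g(u_i')\ge1-o(|\beta|)$. If $a(u_i)\notin\Z$, both signs of $s$ are available, and $\g(u_i')\ge1+c|N_i(\beta)|-o(|\beta|)$ with a constant $c>0$. The latter happens for at least two indices. Lemma 3, applied after a dilation by $1+o(|\beta|)$, gives $\delta\gg|\beta|\gg M^{-1}$. So this case does not occur.

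{\bf Case 2$^0$.} The limit lattice has the first form. Then $\La$ consists of the layers
$$
\{(k\tau+a(\xi),\xi):\ \xi\in k\beta+H'\},\qquad k\in\Z,
$$
where $\tau\to1$, $a\to0$, $H'\to H$, and $\beta$ is shortest in its coset. The lattice $H'$ is admissible for $B$, so $\tau\le1+\delta$. Let $u_i'\in H'$ tend to $u_i$, and put $A=\max|a(u_i')|$. The last best approximation of height $<1/2$ lies over one of the $\pm u_i'$, and the next one has height $\ge1-o(1)$. Therefore
\begin{equation}\label{A}
A\ge(1-o(1))M^{-1}.
\end{equation}

Suppose that $\beta\to\beta_\infty\notin H$. Triangulate the plane with vertices $\beta_\infty+H$ and edges $\pm u_i$. By Lemma 3, 1) all vertices of the triangles containing $0$ are interior to $B$, and these triangles cover a neighbourhood of $0$. So some $\xi\in\beta+H'$ has $\g(\xi)<1$ and $-a(\xi)\gg A$. Since $\tau+a(\xi)\ge1$, we get $\delta\gg M^{-1}$, which is impossible.

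Thus $\beta\to0$. Put $\sigma=\tau+a(\beta)-1\ge0$. The point $(1+\sigma,\beta)$ is a best approximation, and $|\beta|\gg M^{-1}$. Since $\tau\ge1-o(|\beta|)$, Lemma 3, 3) gives $\g(u_i')=1+o(|\beta|)$. The next best approximation lies in a layer with $1\le k\le(1+o(1))M$, and so
$$
k\beta=\ell+o(1),\qquad\ell\in H'\setminus\{0\}.
$$
Write $\ell=m_1v_1+m_2v_2$ with adjacent vertices $v_1,v_2$ of the hexagon $\pm u_i'$ and integers $m_1\ge m_2\ge0$. Let $v$ be $v_1$ or $v_2$; if $m_2=0$, allow also $v=v_1-v_2$. By Lemma 3, 1) the point $v-k\beta/(2m_1)$ stays in a compact subset of the interior of $B$. By convexity $\g(v-\beta)\le\g(v)-c|\beta|<1$. So the lattice point $(1+\sigma-a(v),\beta-v)$ has height $\ge1$, that is, $a(v)\le\sigma$.

Put $\alpha_i=\sigma-a(v_i)\ge0$. Then $A\le\max(\alpha_1,\alpha_2)+\sigma$, and $\alpha_2\le\alpha_1+\sigma$ if $m_2=0$. In all cases $A\le m_1\alpha_1+m_2\alpha_2+2\sigma$. Hence
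$$
-ka(\beta)=-a(\ell)+o(A)\ge(1-o(1))A-(m_1+m_2+2)\sigma .
$$
Since $m_1+m_2+2\ll k|\beta|=o(k)$, we conclude from (\ref{A}) that
$$
\delta\ge\tau-1=\sigma-a(\beta)\ge(1-o(1))A/k\ge(1-o(1))M^{-2}.
$$
All the lower bounds are now proved.

\sect{7. Parameters and the general construction.}

Let $X$ be the space of unimodular lattices in $\R^{n+1}$. Fix a right-invariant Riemannian metric on ${\rm SL}_{n+1}(\R)$, write $|g|$ for the distance from $g$ to $1$, and give $X$ the quotient metric. We use the maps
$$
g_t(x,\xi)=(e^{-nt}x,e^t\xi),\quad u(b)(x,\xi)=(x,\xi+xb),\quad s(a)(x,\xi)=(x+a\cdot\xi,\xi),
$$
and $h(x,\xi)=(x,h\xi)$ for $h\in S={\rm SL}_n(\R)$. The letter $z$ denotes elements $g_\tau h$; they commute with $g_t$. Conjugation by $g_t$ multiplies $b$ by $e^{(n+1)t}$ and $a$ by $e^{-(n+1)t}$. An element $g$ near $1$ is uniquely a product $s(a)zu(b)$, and the factors have size $O(|g|)$. {\it Orbits} are orbits of $g_t$. Put
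$$
f(\La)=\min_{(x,\xi)\in\La\setminus\{0\}}\max(|x|,\g(\xi))^{n+1},\qquad F(\La)=\sup_{t\in\R}f(g_t\La).
$$
Then $\max f=\Delta$ and $f(g\La)=e^{O(|g|)}f(\La)$. In particular, $F(h\La)$ is continuous in $h\in S$.

If $q<q'$ are consecutive denominators of $\La$ and $r$ is the remainder at $q$, then $f(g_t\La)$ has a local minimum $qr^n$ followed by a local maximum $q'r^n$. So $d(\theta)=\limsup_{t\to\infty}f(g_t\La_\theta)$. For a bounded orbit $O$ write $F(O)=\sup_Of$, and let $m(O)$ be the supremum of the ratios $q'/q$ for a lattice in $O$. Then
\begin{equation}\label{ratio}
m(O)\le\sup\nolimits_Of/\inf\nolimits_Of .
\end{equation}
Looking at the point of height $q$ and using $q'r^n\le\Delta$, we also get
\begin{equation}\label{mid}
q'/q\ll f(g_t\La)^{-2}\quad\text{when }\ e^{nt}=\sqrt{qq'} .
\end{equation}

A {\it pseudo-orbit} $\gamma(t)$ is a finite succession of pieces of orbits; the first and the last may be half-infinite. Its {\it jumps} are the distances from the end of a piece to the start of the next. When we say that it leads from $\La$ to $\La'$, the distances from $\La$ to its start and from its end to $\La'$ also count as jumps. The following shadowing lemma is standard.

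\stat{Lemma 4.}{Let $\gamma$ have at most $J$ jumps, of size $\le\e\le\e(J)$. Then there is an orbit $\phi(t)\gamma(t)$ with $|\phi(t)|\ll_J\e$ and $\phi(t+t')=g_{t'}\phi(t)g_{-t'}$ within each piece. On the first piece $\phi$ has the form $u(b)$, and on the last the form $s(a)z$.}

Proof. Write the first jump as $s(a)zu(b)$. Apply $u(b)$ to the end of the first piece and $(s(a)z)^{-1}$ to the start of the second. The two pieces join, and the changes stay $O(\e)$ backwards and forwards in time, respectively. Repeat for the other jumps. $\Box$
\vskip0.3cm

For a closed set $Y\subset X$ we write $\La\go\La'$ {\it in} $Y$ if for every $\e>0$ some orbit segment starts within $\e$ of $\La$, ends within $\e$ of $\La'$ and stays within $\e$ of $Y$. This relation is closed, and it is transitive by Lemma 4. It implies $h\La\go h\La'$ in $hY$.

Choose $y_1,\dots,y_n$ with $\g(y_i)=1$ and determinant $D$. For a large integer $N$ put
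$$
k=N^{1/n},\qquad\lambda_N=D^{-1}N^{-(n-1)/2},\qquad c=\lambda_N^{1/(n+1)}.
$$
Let $\La_*\in X$ have the basis $c(1,0)$ and $c(0,k^{i-1}y_i)$, $1\le i\le n$. Define $\sigma\in S$ by $\sigma y_1=\pm y_n$, $\sigma y_{i+1}=y_i$, so that $\sigma^n=\pm1$ fixes $\La_*$. Put
$$
\Pi=\{g_tu(y_n/k)\La_*:\ 0\le t\le\log k\},\qquad P=\bigcup_l\sigma^l\Pi .
$$
The last lattice of $\Pi$ has the basis $c(1,0)$, $c(1/N,y_n)$ and $c(0,k^iy_i)$, $i<n$. So $\Pi$ leads from $\La_*$ to $\sigma\La_*$ with jumps $O(1/k)$. For $i\ne j$ let $E_{ij}(\zeta)\in S$ send $y_j$ to $y_j+\zeta y_i$ and fix the other $y_l$.

\stat{Lemma 5.}{Let $h$ and $E=E_{ij}(\zeta)$ lie in a fixed compact subset of $S$, and let $N$ be large.

\noindent 1) On $hP$ we have $N^{-1}\min_i\g(hy_i)^n\le f/\lambda_N\le\max_i\g(hy_i)^n$. For some $t=O(1)$ we have $f(g_th\La_*)=\lambda_N\g(hy_1)^n$.

\noindent 2) There is a pseudo-orbit in $hP\cup hEP$ of duration $\log N$, with $O(1)$ jumps of size $O(1/k)$, which leads from $h\La_*$ to $hE\La_*$. For $E=1$ it passes within $O(1/k)$ of every $h\sigma^l\La_*$.}

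Proof. 1) It suffices to treat $h\Pi$. At time $t$ the lattice contains $c(0,e^thy_1)$, $c(e^{-nt},e^thy_n/k)$ and $c(e^{-nt}N,0)$. If the height of the second point is at least its remainder, the first two points give $f\le\lambda_N\g(hy_1)^n$. Otherwise the last two give $f\le\lambda_N\g(hy_n)^n$. Horizontal and vertical points have length $\gg c$. All other non-zero points have $|x|\ge ce^{-nt}$ and $\g(\xi)\ge ce^t\g(hy_n)/k$. This gives the lower bound. The last claim holds because $h\La_*$ is a product lattice with shortest horizontal vector $c(0,hy_1)$.

2) Choose $0\le l<n$ with $\sigma^ly_1=\pm y_i$. Then $\sigma^{-l}E\sigma^l=E_{1j'}(\pm\zeta)$ with $j'>1$. As $E_{1j'}(k^{1-j'})$ fixes $\La_*$, the lattice $hE\sigma^l\La_*$ is within $O(1/k)$ of $h\sigma^l\La_*$. Now follow $h\Pi,\dots,h\sigma^{l-1}\Pi,\,hE\sigma^l\Pi,\dots,hE\sigma^{n-1}\Pi$. $\Box$
\vskip0.3cm

Let $P(r)$ be the closed $r$-neighbourhood of $P$. It is compact.

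\stat{Theorem 3.}{For every $\eta\in(0,1)$ there is $\varrho>0$ such that for all large $N$ there is a lattice $\La_0$ with the following properties, where $Y=P(\eta)$.

\noindent 1) The orbit closure of $\La_0$ is a minimal set. As $N\to\infty$, it lies within $o(1)$ of $P$, and $\La_0$ lies within $o(1)$ of $\La_*$.

\noindent 2) Call an orbit $O$ a link if, as $t\to\pm\infty$, it is asymptotic to the orbits of some $h_\pm\La_0$ with $|h_\pm|\le2\varrho$. If $O$ is a link and $F(O)>\max_Yf$, then
$$
\mu(F(O))\le\max\bigl(m(O),\ \max\nolimits_Yf/\min\nolimits_Yf\bigr).
$$}

By Lemma 4, a pseudo-orbit with a bounded number of sufficiently small jumps, which begins with the negative and ends with the positive half-orbit of $\La_0$, yields an orbit $O$ such that $hO$ is a link for all $|h|\le\varrho$. We shall obtain exact values of $d$ by varying $h$. The centralizer of the flow was used for a similar purpose, with a different mechanism, by Cheung, Wang and Zhang \cite{CWZ} in their work on the planar Lagrange spectrum.

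\sect{8. The upper bound for small $\lambda$.}

Fix a small $\e>0$, and choose $E=E_{12}(\zeta)$ with $\g(Ey_2)^n=1+\e$. By Lemma 5 we can fix $\eta$ so that $(1-\e)/N\le f/\lambda_N\le1+\e/4$ on $Y$. Between the two half-orbits of $\La_0$ insert the pseudo-orbits of Lemma 5 leading from $\La_*$ to $E\La_*$, from $E\La_*$ to itself, and from $E\La_*$ to $\La_*$. All jumps are $o(1)$ as $N\to\infty$. Let $O$ be the resulting link.

By Lemma 5, for $h$ in a small ball about $1$ which is independent of $N$,
$$
F(hO)=(1+o(1))\,\lambda_N\,\g(hEy_2)^n,\qquad\inf\nolimits_{hO}f\ge(1-\e)\lambda_N/N .
$$
By continuity $F(hO)$ takes all values in $\lambda_N[1+\e-\e',1+\e+\e']$, where $\e'\in(0,\e/2)$ is independent of $N$. For $\lambda$ in this interval, Theorem 3 and (\ref{ratio}) give
$$
\mu(\lambda)\le(1+O(\e))N=(1+O(\e))(D\lambda)^{-2/(n-1)}.
$$
Since $\lambda_{N+1}/\lambda_N\to1$, these intervals cover all small $\lambda$. This completes the proof of Theorem 1, 1).

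\sect{9. The middle of the spectrum.}

\stat{Lemma 6.}{Let $\La_+$ contain a vertical point and $\La_-$ a horizontal one. Suppose that $f\le\lambda'$ on the positive half-orbit of $\La_+$ and on the negative half-orbit of $\La_-$. Then $\La_+\go\La_-$ in $\{f\le\lambda'\}$. If moreover $\lambda'\ge2^{n+1}\max_Yf$, then $\La_+\go\La_0$ and $\La_0\go\La_-$ in the same set.}

Proof. Let $w_\pm$ be the given points, taken primitive. We claim that there are orbit segments from arbitrarily near $\La_+$ to arbitrarily near $\La_-$, along which some lattice vector goes from near $w_+$ to near $w_-$. This implies the first statement. Indeed, after flowing $\La_+$ forwards and $\La_-$ backwards we may assume that $w_\pm$ are very short. The length of a vector is a convex function of time, so our vector stays short.

The claim is not affected by flowing either lattice, or by applying the same $h$ to both. So let $w_+=(1,0)$ and $w_-=(0,e_1)$. Write $\xi=(\xi_1,\xi')$, and put $R(x,\xi_1,\xi')=(-\xi_1,x,\xi')$ and $p_t=R^{-1}s(-e^{-nt}e_1)\,g_t\,u(e^{-t}e_1)$. Then
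$$
p_t(x,\xi_1,\xi')=(x+e^t\xi_1,\ e^{-(n-1)t}\xi_1,\ e^t\xi').
$$
Let $X_0$ be the set of lattices in $X$ having $(1,0)$ as a primitive vector. It contains $\La_+$ and $R^{-1}\La_-$. So it suffices to show that $p_tU$ meets $U'$ for all large $t$, whenever $U,U'\subset X_0$ are non-empty and open.

The set $X_0$ is a torus bundle over the space of unimodular lattices in $\R^n$. On the base $p_t$ induces a diagonal flow, which is mixing by the Howe--Moore theorem. The linear flow $s(\zeta e_1)$ is minimal on almost every fibre, by Kronecker's theorem. By compactness of a fibre, for some $C$ the sets $s(\zeta e_1)U'$, $|\zeta|\le C$, cover all fibres over a non-empty open set $W$. Take a non-empty open $U_1$ with compact closure in $U$. For large $t$ there is $\La\in U_1$ with $p_t\La$ over $W$. Then for some $|\zeta|\le C$ the lattice $s(\zeta e_1)p_t\La=p_t\,s(\zeta e^{-(n-1)t}e_1)\La$ lies in $U'\cap p_tU$. The claim is proved.

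For the second statement take a best approximation $(q,\xi)$ of $\La_0$, and define $t$ by $e^{-nt}q=e^t\g(\xi)$. As $q\to\infty$, the lattices $u(-\xi/q)\La_0$ tend to $\La_0$, and they contain the vertical points $(q,0)$. Up to time $t$ the orbit of such a lattice differs from that of $\La_0$ by maps $u(b)$ with $\g(b)\le1$, so $f\le2^{n+1}\max_Yf$. Afterwards the vertical point gives $f\le q\g(\xi)^n\le\max_Yf$. So the first statement applies, and in the limit $\La_0\go\La_-$. Symmetrically, let $q\to0$ and use the lattices $s(a)\La_0$, where $a\cdot\xi=-q$ and $a$ has dual norm $q/\g(\xi)$. This gives $\La_+\go\La_0$. $\Box$
\vskip0.3cm

We now prove Theorem 1, 2). Let $0<\lambda<\Delta$. Fix $\eta=1/2$ and $N$ with $2^{n+1}\max_Yf\le\lambda/4$. Choose $\La_1\in X$ with a rational basis and $f(\La_1)>\lambda$. It contains non-zero points $(x,0)$ and $(0,\xi)$. So the orbit of $h\La_1$ diverges in both directions, and $F(h\La_1)\le|x|\g(h\xi)^n$. Thus the continuous function $F(h\La_1)$ on $S$ takes values on both sides of $\lambda$.

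At a maximum of $f$ along an orbit, the minimal length is both the height of some lattice point and the remainder of some lattice point. So $F(h\La_1)$ always equals one of the countably many numbers $|x'|\g(h\xi'')^n$ with $(x',\xi'),(x'',\xi'')\in\La_1$. Hence the set of $h$ with $F(h\La_1)=\lambda$ has measure zero. As $S$ is connected, the closures of the sets where $F(h\La_1)<\lambda$ and $F(h\La_1)>\lambda$ meet. We obtain $\La_2\in S\La_1$ and arbitrarily small $h_1,h_2$ with $F(h_1\La_2)<\lambda<F(h_2\La_2)$.

Choose $T$ with $f(g_t\La_2)\le\lambda/4$ for $|t|\ge T$, and apply Lemma 6 to $\La_\pm=g_{\pm T}\La_2$. We get a link $O$ which follows $g_t\La_2$, $|t|\le T$, as closely as we wish, and has $f\le\lambda/3$ elsewhere. Then $F(h_1O)<\lambda<F(h_2O)$. So the values $F(hO)$, $|h|\le\varrho$, cover a neighbourhood of $\lambda$. By Theorem 3 and (\ref{ratio}), $\mu$ is bounded near $\lambda$. Theorem 1 is proved.

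\sect{10. The upper bounds in Theorem 2.}

Multiplying $\g$ by a constant, we may assume that $\Delta=1$. Fix $\eta$ and $N$ with $2^{n+1}\max_Yf\le1/2$. In case 1) let $v_1,\dots,v_n$ be a basis in which $\g$ is the sup-norm, and put $\ell_i=v_i$. In case 2) let $v_1,v_2$ be adjacent vertices of the hexagon of a critical lattice of $B$, and put $\ell_1=v_2$, $\ell_2=v_1$. In both cases the $v_i$ generate a unimodular lattice $H$ admissible for $B$.

We choose, in this order, a large integer $L$, a small $\tau_0>0$ and a small $\e>0$. Then we let an integer $M$ tend to infinity. Put
$$
M_i=(L+i)M,\qquad Q_0=1,\quad Q_i=M_1\cdots M_i,\qquad a_i=\frac{Q_{i-1}}{Q_n},\qquad b=-\sum_{i=1}^n\frac{\ell_i}{Q_i}.
$$
Vectors like $b$ occur in Schleischitz's construction \cite{Sch}. Let $a$ be the linear form with $a(v_i)=a_i$. Let $\Gamma$ be the lattice with basis $w_0=(1,b)$, $w_i=(a_i,v_i)$. Its points are $(k+a(p),kb+p)$ with $k\in\Z$, $p\in H$, and $\Gamma\to\Z\times H$.

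{\it Step 1. The lattice $\Gamma$ is almost critical.} To see that $\Gamma$ is admissible for the cylinder, it suffices to check that $\g(b+p)<1$ implies $a(p)\ge0$. In case 1) the coordinates of such a $p$ are $0$ or $1$. In case 2) $p$ is $0$ or a vertex of the hexagon. The direction of $b$ tends to that of $-v_2$. So for $v=v_1,\,v_2,\,v_2-v_1$, Lemma 3, 1) gives $\g(b+v)<1$, whence $\g(b-v)>1$. For these three vertices $a(v)>0$, as required.

The determinant of $\Gamma$ is $1-a(b)$. Here $-a(b)$ equals $Q_n^{-1}\sum M_i^{-1}$ in case 1) and $Q_2^{-1}+Q_2^{-2}$ in case 2). We identify $\Gamma$ with its unimodular dilate. Then
\begin{equation}\label{peak}
f(\Gamma)\ge1-\delta^*,\quad\text{where }\ \delta^*=nM_1^{-n-1}\ \text{ in case 1)},\quad\delta^*=M_1^{-2}\ \text{ in case 2)}.
\end{equation}

{\it Step 2. A link passing near $\Gamma$.} Define $T$ and $\kappa$ by $e^T=Q_n^{1/n}=\kappa M$. Then $\kappa$ does not depend on $M$, and $L+1<\kappa<L+n$. Put $w_0'=w_0$ and $w_j'=M_jw_{j-1}'+(a(\ell_j),\ell_j)$. These points form a basis of $\Gamma$. The height of $w_j'$ is $\sim Q_j$. Its horizontal part is $-\ell_{j+1}/M_{j+1}+O(M^{-2})$ for $j<n$, and $0$ for $j=n$. Another basis consists of $w_1$ and the horizontal points $M_iw_i-w_{i+1}$, $1\le i\le n$, where $w_{n+1}=w_0$. These bases show that
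$$
g_T\Gamma\to\La_+=\Z\times\sum_i\frac{\kappa}{L+i}\,\Z\ell_i,\qquad
g_{-T}\Gamma\to\La_-=\Z\times\sum_i\frac{L+i}{\kappa}\,\Z v_i .
$$
Both limits contain $(1,0)$ and a horizontal point of remainder $<1$. So $\lambda'=\max(\frac12,F(\La_+),F(\La_-))<1$.

By Lemma 6 there are orbit segments, independent of $M$, which lead from $\La_0$ to $\La_-$ and from $\La_+$ to $\La_0$ with jumps $\le\e$, and stay within $\e$ of $\{f\le\lambda'\}$. Insert the piece $g_t\Gamma$, $|t|\le T$, between them and add the half-orbits of $\La_0$. Lemma 4 gives a link through a lattice $zs(\alpha)u(\beta)\Gamma$. The conjugates of $zs(\alpha)u(\beta)$ by $g_{\pm T}$ have size $O(\e)$, so
$$
|z|\ll\e,\qquad|\alpha|,|\beta|\ll\e e^{-(n+1)T}\le\e M_1^{-n-1}.
$$
Define $h_\tau\in S$ by $h_\tau v_i=e^{(n+1-2i)\tau}v_i$. For $M^{-n-3/2}\le\tau\le\tau_0$ the orbit $O_\tau$ of $\Gamma_\tau=h_\tau s(\alpha)u(\beta)\Gamma$ is a link.

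For the least value of $\tau$, (\ref{peak}) gives $F(O_\tau)\ge1-(1+O(\e))\delta^*$. Consider now $\tau=\tau_0$. For $|t|\ge T-O(1)$ we have $f(g_t\Gamma_\tau)\le e^{O(\tau_0+\e)}\lambda'+o(1)$. For $t=O(1)$ the points $w_0,w_n$ give $f(g_t\Gamma_\tau)\le e^{O(\e)-n(n-1)\tau_0}+o(1)$. At times in $[-T,T]$ far from $0$ and $\pm T$, one of the points $g_tw_0,g_tw_1$ is short. So $F(O_{\tau_0})\le\lambda''$, where $\lambda''\in(\frac12,1)$ is independent of $M$. Hence $F(O_\tau)$ takes every value $\lambda$ with
\begin{equation}\label{range}
\lambda''\le\lambda\le1-(1+O(\e))\delta^* .
\end{equation}

{\it Step 3. Denominators.} We claim that $\Gamma_\tau$ has a denominator within a factor $1+O(\e)$ of each of the numbers
\begin{equation}\label{list}
a_1,\dots,a_n,\ 1,\ Q_1,\dots,Q_n .
\end{equation}
For each such number $Q$ it suffices to find a point of height $\sim Q$ whose remainder is less than that of all non-zero points with $|x|\le(1-2\e)Q$. We give the points of $\Gamma_\tau$ the names of their preimages in $\Gamma$.

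A bounded point $kw_0+\sum p_iw_i$ has $|x|\sim|k|$ if $k\ne0$. Otherwise $|x|\sim|p_j|a_j$, where $p_j$ is the last non-zero coefficient. The remainder of $w_j$ is $e^{(n+1-2j)\tau}+O(M^{-n-2})$. Bounded non-zero combinations of $w_1,\dots,w_{j-1}$ have remainder at least $e^{(n+3-2j)\tau}-O(M^{-n-2})$, which is larger because $\tau\ge M^{-n-3/2}$. The remainder of $w_0$ is $o(1)$. This proves the claim for $a_1,\dots,a_n,1$.

A non-zero point with $0\le x\le2Q_n$ and remainder $\le1/2$ has $k\ge1$, height $\sim k$, and remainder $e^{O(\tau_0)}(\g(kb+p)+O(\e/M_1))$. Let $k\le(1-\e)Q_j$, and let $i\le j$ be the least index with $Q_i\nmid k$. The coefficient of $\ell_i$ in $kb+p$ is at least $1/M_i\ge1/M_j$ in modulus. So $\g(kb+p)\gg1/M_j$, and in case 1) even $\g(kb+p)\ge1/M_j$. In case 2) with $j=1$ we have $\g(kb+p)\ge\g(b)\sim1/M_1$, since $k\g(b)\le1-\e+o(1)$. For the point $w_j'$ the value $\g(kb+p)$ is $\sim1/M_{j+1}$ if $j<n$, and $0$ if $j=n$. As $\tau_0$ and $\e$ are small in terms of $L$, the claim follows.

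The ratios of neighbours in (\ref{list}) are at most $M_n$. For $|t|\ge T-1$ the lattices $g_t\Gamma_\tau$ lie in a compact set independent of $M$. So by (\ref{mid}) the ratios of consecutive denominators before the first and after the last of those just found are bounded independently of $M$. Thus $m(O_\tau)\le(1+O(\e))M_n$ for large $M$.

By Theorem 3, $\mu(\lambda)\le(1+O(\e))M_n$ in the range (\ref{range}). Given $\lambda$ near $1$, take the least $M$ for which (\ref{range}) holds. Since $M_n/M_1\to1$ as $L\to\infty$, and $\e$ is arbitrarily small, we obtain both upper bounds. Theorem 2 is proved.

\sect{11. The minimal set.}

We turn to Theorem 3 and prove statement 1). Every $h\in S$ near $1$ is a product of $O(1)$ maps $E_{ij}(\zeta)$ with $\zeta\ll|h|^{1/2}$. This follows from Gaussian elimination, since in the triangular decomposition of $E_{12}(\zeta)E_{21}(\pm\zeta)$ the diagonal factor has the entries $1\pm\zeta^2$ and $(1\pm\zeta^2)^{-1}$. So Lemma 5 gives the following.

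\vskip0.2cm
\noindent$(*)$ {\it For $h,h'$ near $1$ there is a pseudo-orbit from $h\La_*$ to $h'\La_*$, of duration $O(\log N)$ and with $O(1)$ jumps of size $O(1/k)$, which lies in $P(r)$ with $r\ll(|h|+|h'|)^{1/2}$.}
\vskip0.2cm

We construct lattices $\La^{(j)}$ and times $t_j$ such that
$$
g_{t_j}\La^{(j)}=s(a)\,z\,u(y_n/k)\La_*,\qquad|a|,|z|\le k^{-1/2}.
$$
Start with $t_0=0$ and $\La^{(0)}=u(y_n/k)\La_*$. Given $\La^{(j)}$, write $z=g_\tau h$. At time $t_j+\log k-\tau$ the orbit of $\La^{(j)}$ is within $O(1/k)$ of $h\sigma\La_*$, because $a$ has been contracted. From there continue along $h\sigma\Pi,\dots,h\sigma^{n-1}\Pi$ to $h\La_*$, then by $(*)$ to $\La_*$, and finally along $\Pi$. Let $t_{j+1}$ be the starting time of this last piece. Lemma 4 gives $\La^{(j+1)}$ of the required form, with $|a|,|z|\ll1/k$ uniformly in $j$.

Here $t_{j+1}-t_j\asymp\log N$. At a time $t\le t_j$ the orbit has moved by $O(e^{t-t_j}/k)$. So the $\La^{(j)}$ converge. The positive half-orbit of the limit stays within $O(k^{-1/4})$ of $P$, and at the times $t_j$ it is within $O(1/k)$ of $\La_*$. These times have bounded gaps. Therefore a minimal subset of the $\omega$-limit set contains a lattice $\La_0$ within $O(1/k)$ of $\La_*$. This proves 1).

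\sect{12. Commutators and the inductive step.}

Let $\Sigma(r)$ be the closed set of all $h\in S$ with $\La_0\go h\La_0$ in $P(r)$. By transitivity, a product of elements of $\Sigma(r)$ lies in $\Sigma(r+r')$ if all its proper initial subproducts have size $\le r'$. The next lemma adapts the Solovay--Kitaev argument (see \cite{DN}).

\stat{Lemma 7.}{Let $\e$ be small in terms of $\varrho$. Suppose that every $h$ with $|h|\le4\varrho$ is within $\e$ of $\Sigma(r)$. Then every such $h$ is within $\e/2$ of $\Sigma(r+O(\sqrt\e))$.}

Proof. First let $h\in\Sigma(r)$ and $|h|\ll\sqrt\e$. We show that $h^{-1}\in\Sigma(r+O(\sqrt\e))$. Put $p_0=1$ and $p_{j+1}=p_jhc_j$, where $c_j\in\Sigma(r)$ is within $\e$ of $(p_jh)^{-1}$. Then $|p_j|\le2\e$ for all $j$. So for $j<l$
$$
h^{-1}p_j^{-1}p_l=c_jhc_{j+1}\cdots hc_{l-1}\in\Sigma(r+O(\sqrt\e)).
$$
By compactness $p_j^{-1}p_l$ can be made arbitrarily close to $1$, which proves the assertion.

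Now let $|h|\le4\varrho$. Write $h=e^Zh'$ with $h'\in\Sigma(r)$ and $Z=O(\e)$. The Lie algebra of $S$ has a basis of brackets, so $Z$ is a sum of $n^2-1$ brackets $[U_i,V_i]$ with $U_i,V_i=O(\sqrt\e)$. Choose $A_i,B_i\in\Sigma(r)$ within $\e$ of $e^{U_i},e^{V_i}$. Then
$$
C=\prod_iA_iB_iA_i^{-1}B_i^{-1}=e^Z+O(\e^{3/2}).
$$
Thus $Ch'$ lies in $\Sigma(r+O(\sqrt\e))$ and is within $\e/2$ of $h$. $\Box$
\vskip0.3cm

Let $\varrho$ be small and $|h|\le4\varrho$. Join the negative half-orbit of $\La_0$ to the positive half-orbit of $h\La_0$ by $(*)$. As $N\to\infty$, Lemma 4 gives an orbit which is asymptotic to that of $\La_0$ in the past and to that of $h'\La_0$ in the future, where $h'$ is within $o(1)$ of $h$. By minimality it accumulates at $\La_0$ in the past and at $h'\La_0$ in the future. Hence $h'\in\Sigma(O(\sqrt\varrho))$.

So for large $N$ we can apply Lemma 7 repeatedly, starting with $\e=o(1)$. The increments of $r$ have sum $o(1)$. As the sets $\Sigma(r)$ are closed, the whole ball $|h|\le4\varrho$ lies in $\Sigma(O(\sqrt\varrho))$. Choosing $\varrho$ small in terms of $\eta$, we get
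\begin{equation}\label{steer}
h\La_0\go h'\La_0\ \text{ in }Y\qquad\text{whenever }\ |h|,|h'|\le2\varrho ,
\end{equation}
and the orbits of all these lattices lie in $Y$.

Let $O$ be a link with $F(O)>\max_Yf$. The set $Y\cup O$ is compact, and $f$ attains its maximum $F(O)$ on it at some $\La^\sharp\in O$. By minimality and (\ref{steer}), $h\La_0\go\La^\sharp\go\La_0$ in $Y\cup O$ for all $|h|\le2\varrho$.

Fix positive $\e_j$ with a small sum. We construct $\theta_j$ such that the orbit of $\La_{\theta_j}$ is asymptotic in the future to that of some $h_j\La_0$ with $|h_j|\le2\varrho$. For almost every $\theta$ the positive half-orbit of $\La_\theta$ is dense, so Lemma 4 provides $\theta_1$. Given $\theta_j$, follow its orbit until a time $t_j$ at which it is within $\e_j$ of $h_j\La_0$. We take $t_j\ge j$ later than all jumps of the previous step. Continue by segments leading to $\La^\sharp$ and then to $\La_0$, with accuracy $\e_j$, and finish with the positive half-orbit of $\La_0$. Lemma 4 changes the first piece by a map $u(b)$, so it yields the orbit of some $\La_{\theta_{j+1}}$, which has the required property.

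The $j$-th step moves the earlier part of the orbit by $O(\e_j)$. So the $\theta_j$ tend to a limit $\theta$. For $t_j\le t\le t_{j+1}$ the orbit of $\La_\theta$ stays within $O(\sum_{i\ge j}\e_i)$ of $Y\cup O$ and comes within this distance of $\La^\sharp$. Hence $\theta\notin\mathbb{Q}^n$, and the $\omega$-limit set $\Omega$ of $\La_\theta$ satisfies $\La^\sharp\in\Omega\subset Y\cup O$. Therefore $d(\theta)=F(O)$.

Finally, let $M$ exceed both $m(O)$ and $\max_Yf/\min_Yf$. Every orbit in $\Omega$ is $O$ or lies in $Y$. So, by (\ref{ratio}), every lattice in $\Omega$ has a denominator in $(1,M)$. This means that some point with $1<x<M$ has a smaller remainder than all non-zero points with $|x|\le1$, which is an open condition. Thus $g_t\La_\theta$ has a denominator in $(1,M)$ for all large $t$, and $m(\theta)\le M$. Theorem 3 is proved. $\Box$

\end{document}
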